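\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,times}

\numberwithin{equation}{section}
\newcounter{stm}[section]
\renewcommand{\thestm}{\thesection.\arabic{stm}}
\newenvironment{stmt}[1]{\refstepcounter{stm}\par\medskip\noindent
  {\bf #1~\thestm}:~\ignorespaces}{\hfill\rule{1ex}{1ex}\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}~\ignorespaces}
  {\hfill$\Box$\par\medskip}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
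\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\br}{br}

\begin{document}
\title{\Large\sf Truncated Schur function series and the characters of\\
$\FI_d$-modules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a finite expression for the formal character of every finitely
generated $\GL$-equivariant module over the polynomial ring
$\Sym(\kk^d\otimes\kk^\infty)$, where $\kk$ has characteristic $p>0$ and $d$ is
arbitrary. The expression is built from truncations of Littlewood's $M$ series
at powers of $p$. It follows that the Brauer characters of a finitely generated
$\FI_d$-module are given by an exponential polynomial in the cycle type, and
that its enhanced Hilbert series has the same form as in characteristic zero.
For formal characters and enhanced Hilbert series this settles a problem of Sam
and Snowden, whose answer was known for $d=1$. Our main tool is the outer
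coproduct of symmetric functions. We compute it for a module over a prime
quotient of the polynomial ring, up to terms of smaller support, and then
recover the character from its coproduct. Examples are given for truncated and
determinantal rings. Grothendieck groups and Poincar\'e series are not treated.
\end{abstract}

\tableofcontents

\section{Introduction}

Infinite series of Schur functions have served since the time of Littlewood
\cite{Lit} to record the characters of infinitely many representations in one
expression; a standard reference for the symmetric functions involved is
Macdonald \cite{Mac}. Such families of representations now arise systematically
as modules over twisted commutative algebras. The basic case is the polynomial
ring $A$ in the entries of a matrix with $d$ rows and infinitely many columns,
on which the general linear group acts by column operations. The corresponding
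sequences of symmetric group representations are the $\FI_d$-modules
\cite{SSgrob,Ramos}. They occur in the study of syzygies of Segre embeddings
\cite{Sno}, and for $d=1$ they are the $\FI$-modules of Church, Ellenberg and
Farb \cite{CEF}.

In characteristic zero, Sam and Snowden \cite{SShilb} showed that the formal
character of a finitely generated $A$-module is a polynomial, with symmetric
functions as coefficients, in the series $\sigma_k=\sum_n\binom nk\{n\}$. They
deduced a closed form for the enhanced Hilbert series, which lists all
character values of an $\FI_d$-module. The first open problem of their paper
asks how far its results extend to positive characteristic. At the level of
dimensions, rationality theorems hold over any field
\cite{SSgrob,NRhilb,KLS,Nagel}. At the level of characters the answer was known
for $d=1$. Harman \cite{Har}, using a theorem of Nagpal \cite{Nagpal}, proved
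that the Brauer characters of a finitely generated $\FI$-module are eventually
polynomial. Ganapathy \cite{Gan2} found generators for the derived category of
$A$-modules, from which the form of the formal characters can be read off.

For $d>1$ neither of the two proofs in \cite{SShilb} applies. The first rests
on the structure theory of \cite{SSgl}, whose extension to positive
characteristic is recorded as open in \cite{Gan3}. The second needs a bound on
the number of rows of the partitions that occur, and there is no such bound in
characteristic $p$. For example, if $p=2$ the squares of the variables generate
an invariant ideal, and for $d=1$ the quotient has character $\sum_n\{1^n\}$.
The purpose of this paper is to determine the form of the characters for all
$d$ and $p$. We find that for the general linear group the series $\sigma_k$
must be supplemented by their truncations at powers of $p$, and that no further
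series are needed. For the symmetric groups the truncations become invisible,
and the characteristic zero form persists.

The paper is arranged as follows. In section \ref{sec:series} we introduce the
truncated series and state the character formulae (Propositions
\ref{prop:graded}--\ref{prop:brauer}). They are illustrated in section
\ref{sec:examples}. The proofs occupy section \ref{sec:hopf}, where all the
formulae are derived from one result on graded modules, the Main Theorem
\ref{thm:main}.

The argument requires no classification of prime ideals or of modules. We adjoin
one column of variables and ask which monomials in that column are independent
over a given prime quotient of $A$. The additivity of the column forces their
exponents to fill a box whose sides are infinite or powers of $p$. The
coproduct of a character then agrees with that of the group like series attached
to the box, up to terms which are known by induction.

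\section{Schur function series and formal characters}\label{sec:series}

\subsection{Basic notions}

Let $\Lambda$ be the ring of symmetric functions in $X=(x_1,x_2,\ldots)$. We
write $\{\lambda\}$ or $s_\lambda$ for the Schur functions, $\pw_k$ for the
power sums and $\langle\,\cdot\mid\cdot\,\rangle$ for the Schur scalar product.
For a field $K\supset\QQ$ put $\Lambda_K=\Lambda\otimes K$. The completion
$\widehat\Lambda_K$ with respect to degree is the ring of Schur function series.
The outer coproduct of a series $\Phi$ is its value $\Phi(X,Y)$ on a union of
two alphabets. We need it when $Y$ is a single letter $x$, in which case
\begin{equation}\label{eq:coprod}
\Phi(X,x)=\sum_{n\ge0}x^n\,(\Phi/\{n\})(X).
\end{equation}
Here $/\{n\}$ denotes skewing. These operators commute, and $/\{n\}$ lowers
degree by $n$. A series is group like if $\Phi(X,Y)=\Phi(X)\Phi(Y)$.

\subsection{Truncated series}

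Fix a prime $p$. Littlewood's $M$ series is $M_t=\prod_i(1-tx_i)^{-1}$. For
$q\in\{1,p,p^2,\ldots\}$ its truncation is
\begin{equation}\label{eq:trunc}
M^{(q)}_t=\prod_i\frac{1-t^qx_i^q}{1-tx_i}
=\exp\Big(\sum_{k\ge1}\frac{t^k\pw_k}{k}-\sum_{k\ge1}\frac{t^{qk}\pw_{qk}}{k}\Big)
=\sum_{n\ge0}h^{(q)}_n\,t^n ,
\end{equation}
and we set $M^{(\infty)}_t=M_t$ and $h^{(\infty)}_n=\{n\}$. The $h^{(q)}_n$ are
the truncated complete symmetric functions, see Doty and Walker \cite{DW}. All
these series are group like; for group like series and their power sum
plethysms see \cite{FJKW}. We name their Taylor coefficients at $t=1$:
\begin{equation}\label{eq:sigma}
M^{(q)}_t=\sum_{k\ge0}\sigma_{q,k}\,(t-1)^k,\qquad
\sigma_{q,k}=\sum_{n\ge k}\binom nk h^{(q)}_n .
\end{equation}
Thus $\sigma_{\infty,k}=\sigma_k$, while $\sigma_{1,0}=1$ and $\sigma_{1,k}=0$
for $k>0$.

Now fix $d\ge1$. From here on $K=\QQ(t_1,\ldots,t_d)$ and
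$\cQ=\{1,p,p^2,\ldots,\infty\}^d$. To $\bq=(q_1,\ldots,q_d)\in\cQ$ we attach the
box $B^\bq=\{\alpha\in\NN^d:\alpha_a<q_a\text{ for all }a\}$, its layers
$B^\bq_j=\{\alpha\in B^\bq:|\alpha|=j\}$, and the series
\begin{equation}\label{eq:Omega}
f_\bq(x)=\sum_{j\ge0}f_{\bq,j}\,x^j=\sum_{\alpha\in B^\bq}t^\alpha x^{|\alpha|},
\qquad
\Omega_\bq=\prod_i f_\bq(x_i)=\prod_{a=1}^d M^{(q_a)}_{t_a}.
\end{equation}
We put $f_{\bq,j}=0$ for $j<0$. Distinct $\bq$ give distinct $f_\bq$.

\subsection{Equivariant modules}

Let $\kk$ be an infinite field of characteristic $p$. By a polynomial functor we
mean a direct sum of homogeneous polynomial functors on finite dimensional
$\kk$-vector spaces $U$, or equivalently a polynomial representation of
$\GL(\infty)$. Let $E$ have basis $y_1,\ldots,y_d$, and put
\begin{equation}
A(U)=\Sym(E\otimes U),\qquad
y^\alpha(u)=\prod_{a=1}^d(y_a\otimes u)^{\alpha_a}\in A(U)
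\quad(u\in U,\ \alpha\in\NN^d).
\end{equation}
An \emph{$A$-module} is a polynomial functor $N$ with an $A(U)$-module structure
on $N(U)$, natural in $U$. Submodules and ideals are always subfunctors, and
products are taken for each $U$ separately. The module is \emph{finitely
generated, in degrees $\le g$}, if it is a quotient of $A\otimes W$ with $W$ a
polynomial functor of finite length and of degree at most $g$.

We use one known fact about these modules: \emph{every finitely generated
$A$-module is noetherian}. For ideals this goes back to Cohen \cite{Cohen}. In
general, $n\mapsto N(\kk^n)$ is a finitely generated $\FI$-module over the
polynomial $\FI$-algebra $n\mapsto A(\kk^n)$, and such modules are noetherian by
a theorem of Nagel and R\"omer \cite{NRfi}.

The \emph{formal character} $\ch N\in\widehat\Lambda_\QQ$ of a finitely
generated module is the series whose coefficient of $x_1^{\nu_1}\cdots
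x_n^{\nu_n}$ is the dimension of the $\nu$-weight space of $N(\kk^n)$. The ring
$A$ also has an $\NN^d$-grading, in which $y^\alpha(u)$ has degree $\alpha$. The
word \emph{graded} will always refer to this grading. For a finitely generated
graded module $N=\bigoplus_\alpha N_\alpha$ we put
\begin{equation}
\Theta_N=\sum_{\alpha\in\NN^d}t^\alpha\ch N_\alpha\ \in\widehat\Lambda_K .
\end{equation}
The coefficients of $\Theta_N$ are polynomials in $t$, and setting
$t_1=\cdots=t_d=1$ gives $\ch N$.

An \emph{$\FI_d$-module} $\cN$ is a module over the twisted commutative algebra
$\bigoplus_nE^{\otimes n}$. It consists of a representation $\cN_n$ of $S_n$ for
each $n$, with associative and unital $S_m\times S_n$-equivariant multiplications
$E^{\otimes m}\otimes\cN_n\to\cN_{m+n}$. Call a cycle type $\mu$ \emph{regular}
if no part of $\mu$ is divisible by $p$. If $\cN$ is finitely generated, let
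$\varphi_\cN(\mu)$ be the value of the Brauer character of $\cN_{|\mu|}$ on the
regular type $\mu$, and put
\begin{equation}
\br\cN=\sum_{\mu\ \text{regular}}\varphi_\cN(\mu)\,\frac{\pw_\mu}{z_\mu},
\qquad z_\mu=\langle\pw_\mu\mid\pw_\mu\rangle .
\end{equation}
Written in the variables $\pw_k/k$, this is the \emph{enhanced Hilbert series}
of \cite{SShilb}, with Brauer characters in place of ordinary ones.

\subsection{Character formulae}

We can now state the results. They all follow from the Main Theorem, and are
proved in section \ref{sec:appl}.

\begin{stmt}{Proposition}\label{prop:graded}
For every finitely generated graded $A$-module $N$ there are unique symmetric
functions $\theta_\bq\in\Lambda_K$, all but finitely many of them zero, such that
\begin{equation}\label{eq:graded}
\Theta_N=\sum_{\bq\in\cQ}\theta_\bq\;
M^{(q_1)}_{t_1}M^{(q_2)}_{t_2}\cdots M^{(q_d)}_{t_d}.
\end{equation}
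\end{stmt}

The $\theta_\bq$ may have poles at $t_1=\cdots=t_d=1$. Their cancellation brings
in the Taylor coefficients (\ref{eq:sigma}).

\begin{stmt}{Proposition}\label{prop:formal}
For every finitely generated $A$-module $N$, graded or not, $\ch N$ is a finite
sum of terms
\begin{equation}\label{eq:formal}
\theta\;\sigma_{q_1,k_1}\sigma_{q_2,k_2}\cdots\sigma_{q_d,k_d},
\qquad\theta\in\Lambda_\QQ,\quad\bq\in\cQ,\quad k_1,\ldots,k_d\ge0 .
\end{equation}
\end{stmt}

For the symmetric groups, let $\pi$ be the continuous ring endomorphism of
$\widehat\Lambda_\QQ$ which sends $\pw_k$ to $0$ if $p\mid k$ and fixes it
otherwise. Put $T_s=\sum_{p\nmid k}\binom ks\pw_k/k$. For a cycle type $\mu$ let
$m_k(\mu)$ be the number of parts equal to $k$, let $\ell(\mu)$ be the number of
parts, and let $n_s(\mu)=\sum_kk^sm_k(\mu)$.

\begin{stmt}{Proposition}\label{prop:brauer}
Let $\cN$ be a finitely generated $\FI_d$-module over any field of
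characteristic $p$.
\begin{itemize}
\item[i)] The series $\br\cN$ is the image under $\pi$ of a polynomial of degree
at most $d$ in $\sigma_0,\sigma_1,\ldots$ with coefficients in $\Lambda_\QQ$. In
particular $\br\cN=\sum_{r=0}^dH_r\exp(rT_0)$, where each $H_r$ is a polynomial
over $\QQ$ in the $\pw_k$ and $T_1,T_2,\ldots$.
\item[ii)] There are polynomials $P_1,\ldots,P_d$ over $\QQ$, in finitely many
variables, such that for all regular $\mu$ with $|\mu|$ sufficiently large
\begin{equation}\label{eq:brauer}
\varphi_\cN(\mu)=\sum_{r=1}^d r^{\ell(\mu)}\,
P_r\big(m_1(\mu),m_2(\mu),\ldots;\,n_1(\mu),n_2(\mu),\ldots\big).
\end{equation}
\end{itemize}
\end{stmt}

Equivariant Hilbert series are known to be rational under the weaker assumption
of symmetric group invariance \cite{NRhilb,KLS,Nagel}. For $A$-modules we can
name the factors of their denominators.

\begin{stmt}{Corollary}\label{cor:hilb}
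For a finitely generated $A$-module $N$ there are polynomials
$P_\bq\in\QQ(z)[n]$, all but finitely many of them zero, such that for every $n$
the Hilbert series of $N(\kk^n)$ with respect to polynomial degree is
\begin{equation}
\sum_{\bq\in\cQ}P_\bq(n)\,\prod_{a=1}^d\Big(\frac{1-z^{q_a}}{1-z}\Big)^{n},
\qquad z^\infty:=0 .
\end{equation}
\end{stmt}

\section{Nature of the character formulae}\label{sec:examples}

The following examples show what the ingredients of these formulae are for. They
are not used in the proofs.

\subsection{Truncated polynomial rings}

\begin{stmt}{Example}
The map $u\mapsto(y_a\otimes u)^{q}$ is additive when $q$ is a power of $p$.
Hence for $\bq\in\cQ$ the $q_a$-th powers of the variables of row $a$, taken for
all $a$ with $q_a<\infty$, generate an ideal of $A$. The quotient has graded
character $\Omega_\bq$. By the uniqueness in Proposition \ref{prop:graded}, no
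$\bq$ can be left out of (\ref{eq:graded}).
\end{stmt}

\subsection{Determinantal rings}

By the straightening law \cite{DEP}, in every characteristic the quotient of $A$
by the minors of size $r+1$ has graded character
$\sum_{\ell(\lambda)\le r}s_\lambda(t)\,s_\lambda(X)$.

\begin{stmt}{Example}
For $d=2$ and $r=1$ we find
\begin{equation}\label{eq:rankone}
\Theta_N=\frac{t_1M_{t_1}-t_2M_{t_2}}{t_1-t_2},\qquad
\ch N=\sigma_0+\sigma_1 .
\end{equation}
For $d=3$ and $r=2$, expanding the bialternant for $s_\lambda(t_1,t_2,t_3)$ gives
\begin{equation}
\Theta_N=\sum_{c=1}^3\ \prod_{a\ne c}\frac{t_aM_{t_a}}{t_a-t_c}.
\end{equation}
The multilinear part of this ring is an $\FI_3$-module $\cN$, and the limit
$t_a\to1$ yields
\begin{equation}
\varphi_\cN(\mu)=2^{\ell(\mu)}
\Big(1+\tfrac34\,n_1(\mu)+\tfrac18\,n_1(\mu)^2-\tfrac38\,n_2(\mu)\Big).
\end{equation}
The dimensions for $|\mu|=1,2,3$ are $3,9,26$.
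\end{stmt}

Here the terms of (\ref{eq:graded}) correspond to the torus fixed points of a
Grassmannian, as in the localization formula of equivariant $K$-theory
\cite{Tho}.

\subsection{A Frobenius power}

\begin{stmt}{Example}
Let $d=2$ and let $N$ be the quotient of $A$ by the $p$-th powers of the
$2\times2$ minors. The ring $A(\kk^n)$ is free over the subring generated by the
$p$-th powers of the variables. So $\Theta_N$ is $\Omega_{(p,p)}$ times the
series in (\ref{eq:rankone}) with all $t_a$ and $x_i$ raised to the $p$-th
power. This gives
\begin{equation}
\Theta_N=\frac{t_1^p\,\Omega_{(\infty,p)}-t_2^p\,\Omega_{(p,\infty)}}{t_1^p-t_2^p},
\qquad
\ch N=\sigma_0\sigma_{p,0}
+\frac1p\big(\sigma_1\sigma_{p,0}-\sigma_0\sigma_{p,1}\big).
\end{equation}
Thus derivatives of truncated series appear, and so do denominators.
\end{stmt}

\section{Hopf algebraic analysis}\label{sec:hopf}

We first show how a series is recovered from partial knowledge of its coproduct.
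In sections \ref{sec:shift} and \ref{sec:primes} we prepare the calculation of
the coproduct of a character, and in section \ref{sec:main} the two are
combined. Throughout, $<$ is the lexicographic order on $\NN^d$, which is
compatible with addition.

\subsection{Series with nearly group like coproduct}

For $\cS\subset\cQ$ put $\cR(\cS)=\sum_{\bq\in\cS}\Lambda_K\Omega_\bq$. Since
$\Omega_\bq(X,x)=f_\bq(x)\Omega_\bq(X)$, equation (\ref{eq:coprod}) gives
\begin{equation}
(\theta\,\Omega_\bq)/\{n\}=\sum_{i=0}^nf_{\bq,n-i}\,(\theta/\{i\})\,\Omega_\bq
\qquad(\theta\in\Lambda_K).
\end{equation}
Hence $/\{n\}$ acts on $\Lambda_K\Omega_\bq$ as the scalar $f_{\bq,n}$ plus an
operator which lowers the degree of $\theta$. Given finitely many $\bq$, some
$K$-linear combination of the operators $/\{n\}$ has pairwise distinct scalars
on them, because the $f_\bq$ are distinct and $K$ is infinite. Generalized
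eigenspaces are independent, so \emph{the sum defining $\cR(\cS)$ is direct}.

\begin{stmt}{Lemma}\label{lem:series}
Let $\bq\in\cQ$, $\cS\subset\cQ\setminus\{\bq\}$ and
$\Theta\in\widehat\Lambda_K$. Suppose that the series $\Theta/\{n\}$, $n\ge0$,
span a finite dimensional $K$-space, and that there are
$\theta_1,\ldots,\theta_g\in\Lambda_K$ with
\begin{equation}\label{eq:nearly}
\Theta/\{n\}\equiv f_{\bq,n}\,\Theta+\sum_{i=1}^gf_{\bq,n-i}\,\theta_i\,\Omega_\bq
\pmod{\cR(\cS)}
\end{equation}
for all $n$. Then $\Theta\in\Lambda_K\Omega_\bq+\cR(\cS)$.
\end{stmt}

\begin{pf}
Put $\partial_n\Phi=\Phi/\{n\}-f_{\bq,n}\Phi$. The series $\partial_n\Theta$
span a finite dimensional subspace of $\Lambda_K\Omega_\bq\oplus\cR(\cS)$, so we
may assume that $\cS$ is finite. Choose a finite linear combination $\partial$
of the $\partial_n$ whose scalar part on $\Lambda_K\Omega_{\bq'}$ is nonzero for
every $\bq'\in\cS$. Then $\partial$ is bijective on $\cR(\cS)$. Hence there is
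$\Xi\in\cR(\cS)$ such that $\Theta_0=\Theta-\Xi$ satisfies
$\partial\Theta_0\in\Lambda_K\Omega_\bq$.

Each $\partial_n\Theta_0$ lies in $\Lambda_K\Omega_\bq\oplus\cR(\cS)$, and has
the same first component as $\partial_n\Theta$. Its second component is zero,
because $\partial\partial_n\Theta_0=\partial_n\partial\Theta_0$ lies in
$\Lambda_K\Omega_\bq$ and $\partial$ is injective on $\cR(\cS)$. So
(\ref{eq:nearly}) holds as an equality for $\Theta_0$. Multiplying by $x^n$ and
summing, we obtain
\[
\Theta_0(X,x)=f_\bq(x)\Big(\Theta_0(X)+\sum_{i=1}^gx^i\theta_i(X)\,\Omega_\bq(X)\Big).
\]
The series $\theta=\Omega_\bq^{-1}\Theta_0$ therefore satisfies
$\theta(X,x)-\theta(X)=\sum_{i=1}^gx^i\theta_i(X)$. The right hand side has
bounded degree. So a homogeneous component of $\theta$ of large degree does not
involve the letter $x$. By symmetry it involves no letter, and it vanishes. Thus
$\theta\in\Lambda_K$ and $\Theta=\theta\,\Omega_\bq+\Xi$.
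\end{pf}

\subsection{Branching of modules}\label{sec:shift}

The coproduct (\ref{eq:coprod}) is realized on modules by the shift functor. Its
weight components are the Hasse--Schur derivatives of \cite{Gan2}. Induction on
the degree of generation by means of a shift is familiar from \cite{CEFN}. Let
$e$ be a new basis vector and put
\begin{equation}
(\Sh N)(U)=N(U\oplus\kk e)=\bigoplus_{n\ge0}(\Sigma_nN)(U),
\end{equation}
where $\Sigma_nN$ is the part of weight $n$ in $e$. Each $\Sigma_nN$ is an
$A$-module, and $\Sigma_0N=N$. We abbreviate $y^\alpha(e)$ to $y^\alpha$. Then
$\Sh A=\kk[y]\otimes A$ acts on $\Sh N$, and multiplication gives a map
\[
\iota_N:\kk[y]\otimes N\longrightarrow\Sh N .
\]

For the rest of this subsection let $N$ be graded and finitely generated in
degrees $\le g$, say a quotient of $A\otimes W$. Then $\Sh N$ is a quotient of
$\kk[y]\otimes A\otimes\bigoplus_{i\le g}\Sigma_iW$. So each $\Sigma_nN$ is a
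finitely generated graded module, and by (\ref{eq:coprod})
\begin{equation}\label{eq:skewchar}
\Theta_{\Sigma_nN}=\Theta_N/\{n\}.
\end{equation}
Define
\begin{equation}
D_iN=\Sigma_iN\Big/\sum_{a=1}^dy_a\,\Sigma_{i-1}N,\qquad
F_i=\kk[y]\cdot(\Sigma_0N\oplus\cdots\oplus\Sigma_iN)\subset\Sh N,
\end{equation}
with $\Sigma_{-1}N=0$ and $F_{-1}=0$. We have $D_0N=N$ and $F_g=\Sh N$. The
module $D_iN$ is a quotient of $A\otimes\Sigma_iW$, so it is finitely generated
in degrees $\le g-i$. An ideal which annihilates $N$ also annihilates every
$\Sigma_nN$ and $D_iN$. Multiplication induces surjections of
$\kk[y]\otimes A$-modules
\begin{equation}
\mu_i:\kk[y]\otimes D_iN\longrightarrow F_i/F_{i-1}.
\end{equation}
Let $G_{i,j}$ be the part of $F_i/F_{i-1}$ of weight $i+j$ in $e$. It is the
image under $\mu_i$ of the polynomials of degree $j$ in $y$, and it is zero for
$j<0$. From (\ref{eq:skewchar}) we get
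\begin{equation}\label{eq:filt}
\Theta_N/\{n\}=\sum_{i=0}^g\Theta_{G_{i,n-i}} .
\end{equation}

The next lemma is an initial term argument, of the kind used in
\cite{NRhilb,KLS}.

\begin{stmt}{Lemma}\label{lem:finite}
The series $\Theta_N/\{n\}$, $n\ge0$, span a finite dimensional $K$-space.
\end{stmt}

\begin{pf}
Fix $i$. For $\gamma\in\NN^d$ consider the elements of $\ker\mu_i$ of the form
$\sum y^\alpha\otimes v_\alpha$, where $|\alpha|=|\gamma|$ and $\alpha\le\gamma$.
Their coefficients $v_\gamma$ form a graded submodule $I_\gamma$ of $D_iN$.
Filtering by the monomials in $y$ gives
\[
\Theta_{G_{i,j}}=\sum_{|\gamma|=j}t^\gamma\,\Theta_{D_iN/I_\gamma}.
\]
Since $\ker\mu_i$ is stable under $\kk[y]$, we have
$I_\gamma\subset I_{\gamma+\beta}$ for all $\beta\in\NN^d$. Suppose there were
infinitely many $\gamma$ with pairwise distinct $I_\gamma$. By Dickson's lemma
they would contain an infinite sequence which is weakly increasing in every
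coordinate. This would give a strictly ascending chain in the noetherian module
$D_iN$. So only finitely many $I_\gamma$ occur, and the claim follows from
(\ref{eq:filt}).
\end{pf}

\begin{stmt}{Lemma}\label{lem:kernel}
The kernel of $\mu_i$ is contained in the kernel of $\iota_{D_iN}$.
\end{stmt}

\begin{pf}
Let $e'$ be a second new basis vector and write $y'^\alpha=y^\alpha(e')$. Let
$\phi:U\oplus\kk e\to U\oplus\kk e'\oplus\kk e$ be the identity on $U$, with
$\phi(e)=e+e'$. Define
\[
\rho:N(U\oplus\kk e)\longrightarrow(D_iN)(U\oplus\kk e')
\]
by applying $N(\phi)$, reducing modulo the multiples of $y_1,\ldots,y_d$, and
taking the component of weight $i$ in $e$.

Let $v\in(\Sigma_lN)(U)$. Then $N(\phi)(y^\alpha v)=(y+y')^\alpha N(\phi)v$,
which reduces to $y'^\alpha N(\phi)v$. The vector $N(\phi)v$ has total weight
$l$ in $e$ and $e'$. If $l<i$ it has no component of weight $i$ in $e$, so
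$\rho(y^\alpha v)=0$. If $l=i$ that component has weight $0$ in $e'$. It is
therefore found by sending $e'$ to $0$, and equals $v$. So
$\rho(y^\alpha v)=y'^\alpha\bar v$, where $\bar v$ is the class of $v$ in
$(D_iN)(U)$. Thus $\rho$ vanishes on $F_{i-1}$, and $\rho\circ\mu_i$ is
$\iota_{D_iN}$ with $e'$ in the role of $e$.
\end{pf}

For a set $S=\{\alpha^1,\ldots,\alpha^s\}\subset\NN^d$ of exponents of equal
degree put
\begin{equation}
\delta_S(u_1,\ldots,u_s)=\det\big(y^{\alpha^a}(u_b)\big)_{1\le a,b\le s}.
\end{equation}
These determinants, for all $u_1,\ldots,u_s\in U$, generate a graded ideal
$\Delta(S)$ of $A$. By convention $\delta_\emptyset=1$ and
$\Delta(\emptyset)=A$. Let $\kk^S\subset\kk[y]$ be the span of the $y^\alpha$
with $\alpha\in S$.

\begin{stmt}{Lemma}\label{lem:cramer}
For any $A$-module $N'$, the kernel of the restriction of $\iota_{N'}$ to
$\kk^S\otimes N'$ is annihilated by $\Delta(S)$.
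\end{stmt}

\begin{pf}
Suppose that $\sum_{\alpha\in S}y^\alpha v_\alpha=0$ in $N'(U\oplus\kk e)$, with
$v_\alpha\in N'(U)$. Apply the linear map which fixes $U$ and sends $e$ to
$u_b\in U$. This gives $\sum_\alpha y^\alpha(u_b)v_\alpha=0$ for
$b=1,\ldots,s$. By Cramer's rule $\delta_S(u_1,\ldots,u_s)v_\alpha=0$ for every
$\alpha\in S$.
\end{pf}

\subsection{The box of a prime ideal}\label{sec:primes}

Call a graded ideal $\fp\ne A$ \emph{prime} if, for graded ideals $\fa$ and
$\fb$, the inclusion $\fa\fb\subset\fp$ implies $\fa\subset\fp$ or
$\fb\subset\fp$. Fix such an ideal and put $R=A/\fp$.

For each $j$ we build a set $B_j$ of exponents of degree $j$. Start with
$S=\emptyset$, run through the exponents $\gamma$ of degree $j$ in increasing
order, and adjoin $\gamma$ to $S$ whenever
$\Delta(S\cup\{\gamma\})\not\subset\fp$. Let $B_j$ be the final set, and let
$B=\bigcup_jB_j$. By construction $\Delta(B_j)\not\subset\fp$ for all $j$, and
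$0\in B$.

\begin{stmt}{Lemma}\label{lem:reduce}
The following hold in $\Sh R$.
\begin{itemize}
\item[i)] The $y^\beta$ with $\beta\in B$ are linearly independent over $R(U)$
in $R(U\oplus\kk e)$, for every $U$.
\item[ii)] If $\gamma\notin B$ has degree $j$ and
$S=\{\beta\in B_j:\beta<\gamma\}$, then $\Delta(S)\not\subset\fp$ and
$\Delta(S)\,y^\gamma\subset\sum_{\beta\in S}R\,y^\beta$.
\item[iii)] For every $\gamma$ of degree $j$ we have
$\Delta(B_j)\,y^\gamma\subset\sum_{\beta\in B_j}R\,y^\beta$.
\end{itemize}
\end{stmt}

\begin{pf}
i) Monomials of different degrees have different weights in $e$, so we may fix
the degree $j$. The kernel of $\iota_R$ on $\kk^{B_j}\otimes R$ is a graded
submodule. By Lemma \ref{lem:cramer} each of its coordinate projections is a
graded ideal of $R$ annihilated by $\Delta(B_j)$. Since $\fp$ is prime, these
ideals are zero.

ii) By construction $\Delta(S)\not\subset\fp$ and
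$\Delta(S\cup\{\gamma\})\subset\fp$. Let $u_1,\ldots,u_s\in U$, and let $u$ be a
vector in a space containing $U$. Expanding
$\delta_{S\cup\{\gamma\}}(u_1,\ldots,u_s,u)$ along its last column gives
\begin{equation}\label{eq:laplace}
\delta_S(u_1,\ldots,u_s)\,y^\gamma(u)\equiv\sum_{\beta\in S}c_\beta\,y^\beta(u)
\pmod\fp ,
\end{equation}
where the $c_\beta\in A(U)$ do not depend on $u$. Now take $u=e$.

iii) We may assume that $\gamma\notin B$. By (\ref{eq:laplace}), the row
$\gamma$ of the matrix defining $\delta_{B_j\cup\{\gamma\}}$, multiplied by any
generator of $\Delta(S)$, is a combination of the other rows modulo $\fp$. So
$\Delta(S)\,\Delta(B_j\cup\{\gamma\})\subset\fp$, and hence
$\Delta(B_j\cup\{\gamma\})\subset\fp$. The expansion used in ii) now applies
with $B_j$ in place of $S$.
\end{pf}

The proof of the next lemma follows the classical argument which identifies the
coordinate ring of a finite connected group scheme over a perfect field, see
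\cite[Ch.~14]{Wat}. For $d=1$ it corresponds to Ganapathy's list of primes
\cite{Gan2}.

\begin{stmt}{Lemma}\label{lem:box}
There is $\bq\in\cQ$ with $B=B^\bq$.
\end{stmt}

\begin{pf}
Fix $n$, and let $\fc$ be the product of the ideals $\Delta(S)$ of Lemma
\ref{lem:reduce} ii), taken over all $\gamma\notin B$ with $|\gamma|\le n$. Since
$\fp$ is prime, no power of $\fc$ lies in $\fp$. We have
\begin{equation}\label{eq:rewrite}
\fc\,y^\gamma\subset\sum_{\beta\in B_{|\gamma|},\ \beta<\gamma}R\,y^\beta
\qquad(\gamma\notin B,\ |\gamma|\le n).
\end{equation}
We prove two closure properties, taking $n$ large enough in each case.

(a) \emph{If $\gamma\notin B$ and $\eta\in\NN^d$, then $\gamma+\eta\notin B$.}
Multiply (\ref{eq:rewrite}) by $\fc\,y^\eta$, and use (\ref{eq:rewrite}) again on
those monomials of the right hand side whose exponents are not in $B$. This
shows that $\fc^2y^{\gamma+\eta}$ lies in the $R$-span of the $y^\beta$ with
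$\beta\in B$ and $\beta<\gamma+\eta$. If $\gamma+\eta$ were in $B$, Lemma
\ref{lem:reduce} i) would give $\fc^2\subset\fp$.

(b) \emph{If $\alpha,\beta\in B$ and $\gamma=\alpha+\beta$, and if
$\binom\gamma\alpha=\prod_a\binom{\gamma_a}{\alpha_a}$ is nonzero in $\kk$, then
$\gamma\in B$.} Suppose that $\gamma\notin B$. Applying $e\mapsto e+e'$ to
(\ref{eq:rewrite}) gives, in $R(U\oplus\kk e\oplus\kk e')$,
\[
\fc(U)\sum_{\xi+\eta=\gamma}\binom\gamma\xi y^\xi y'^\eta\ \subset
\sum_{\substack{\xi+\eta<\gamma\\ |\xi+\eta|=|\gamma|}}R(U)\,y^\xi y'^\eta .
\]
Multiply by $\fc(U)^2$, and use (\ref{eq:rewrite}), for $y$ and for $y'$, to
remove the exponents which are not in $B$. Each such replacement strictly lowers
$\xi+\eta$. Therefore
\[
\fc(U)^3\sum_{\substack{\xi+\eta=\gamma\\ \xi,\eta\in B}}
\binom\gamma\xi y^\xi y'^\eta\ \subset
\sum_{\substack{\xi+\eta<\gamma\\ \xi,\eta\in B}}R(U)\,y^\xi y'^\eta .
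\]
The monomials $y^\xi y'^\eta$ with $\xi,\eta\in B$ are linearly independent over
$R(U)$, by Lemma \ref{lem:reduce} i) applied first to $U\oplus\kk e$ and then to
$U$. Comparing coefficients of $y^\alpha y'^\beta$ gives $\fc^3\subset\fp$, a
contradiction.

Let $\epsilon_a$ be the $a$-th unit vector of $\NN^d$. Let $q_a\ge1$ be least
with $q_a\epsilon_a\notin B$, and put $q_a=\infty$ if there is no such integer.
If $q_a$ is finite, then (b) forces $\binom{q_a}{m}\equiv0\pmod p$ for $0<m<q_a$,
so $q_a$ is a power of $p$. By (a) we have $B\subset B^\bq$. By (b), applied to
exponents with disjoint supports, we have $B^\bq\subset B$.
\end{pf}

\subsection{The Main Theorem}\label{sec:main}

For the induction it is essential to keep track of which boxes can occur. For a
graded ideal $\fa$ put
\begin{equation}
\cQ(\fa)=\{\bq\in\cQ:\ \Delta(B^\bq_j)\not\subset\fa\ \text{ for all }j\ge0\}.
\end{equation}
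If $\fa\subset\fb$, then $\cQ(\fb)\subset\cQ(\fa)$.

\begin{stmt}{Theorem}\label{thm:main}
({\bf Main Theorem}) If a finitely generated graded $A$-module $N$ is
annihilated by a graded ideal $\fa$, then $\Theta_N\in\cR(\cQ(\fa))$.
\end{stmt}

\begin{pf}
Suppose not. Since $A$ is noetherian, there is a graded ideal $\fp$ which is
maximal among those for which the statement fails. Clearly $\fp\ne A$.

The ideal $\fp$ is prime. Otherwise there are graded ideals $\fa$ and $\fb$
strictly containing $\fp$ with $\fa\fb\subset\fp$. If $\fp N=0$, then $\fb N$ is
annihilated by $\fa$ and $N/\fb N$ is annihilated by $\fb$. By maximality
$\Theta_N=\Theta_{\fb N}+\Theta_{N/\fb N}$ lies in $\cR(\cQ(\fp))$, contrary to
the choice of $\fp$.

Let $B=B^\bq$ be the box of $\fp$ given by Lemma \ref{lem:box}. Then
$\bq\in\cQ(\fp)$. Put $\cS=\cQ(\fp)\setminus\{\bq\}$. For each $j$ the ideal
$\fp_j=\fp+\Delta(B_j)$ strictly contains $\fp$, and $\cQ(\fp_j)\subset\cS$. By
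maximality,
\begin{equation}\label{eq:negl}
\Theta_{N'}\in\cR(\cS)\quad\text{for every finitely generated graded $N'$
annihilated by some $\fp_j$.}
\end{equation}

Let $N$ be graded, annihilated by $\fp$ and finitely generated in degrees
$\le g$. We show by induction on $g$ that $\Theta_N\in\cR(\cQ(\fp))$, which
is the required contradiction. If $g<0$ then $N=0$. Otherwise the induction
hypothesis applies to $D_1N,\ldots,D_gN$, and gives $\theta_i\in\Lambda_K$ with
\begin{equation}\label{eq:ind}
\Theta_{D_iN}\equiv\theta_i\,\Omega_\bq\pmod{\cR(\cS)},\qquad 1\le i\le g .
\end{equation}

For $0\le i\le g$ and $j\ge0$ consider the restriction of $\mu_i$,
\[
\kk^{B_j}\otimes D_iN\longrightarrow G_{i,j}.
\]
It is a map of finitely generated graded modules annihilated by $\fp$. Its kernel
is annihilated by $\Delta(B_j)$, by Lemmas \ref{lem:kernel} and
\ref{lem:cramer}. Its cokernel is annihilated by $\Delta(B_j)$, by Lemma
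\ref{lem:reduce} iii), since $\Sh N$ is a module over $\Sh R$. The source has
character $f_{\bq,j}\,\Theta_{D_iN}$. So (\ref{eq:negl}) gives
\[
\Theta_{G_{i,j}}\equiv f_{\bq,j}\,\Theta_{D_iN}\pmod{\cR(\cS)} .
\]
Insert this in (\ref{eq:filt}), and use (\ref{eq:ind}) and $D_0N=N$. The result
is
\[
\Theta_N/\{n\}\equiv f_{\bq,n}\,\Theta_N
+\sum_{i=1}^gf_{\bq,n-i}\,\theta_i\,\Omega_\bq\pmod{\cR(\cS)}
\]
for all $n$. Together with Lemma \ref{lem:finite}, this is the hypothesis of
Lemma \ref{lem:series}. Hence
$\Theta_N\in\Lambda_K\Omega_\bq+\cR(\cS)=\cR(\cQ(\fp))$.
\end{pf}

\subsection{Application to formal characters and Brauer characters}
\label{sec:appl}

\begin{pf}[Proof of Proposition \ref{prop:graded}]
Take $\fa=0$ in the Main Theorem. Uniqueness holds because the sum defining
$\cR(\cQ)$ is direct.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:formal}]
We first reduce to the graded case. Write $N=C/J$ with $C=A\otimes W$, and grade
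$C$ by placing $W$ in degree $0\in\NN^d$. Let $J'_\alpha$ be the projection to
$C_\alpha$ of $J\cap\bigoplus_{\beta\le\alpha}C_\beta$. The grading commutes with
all linear maps of $U$, and $<$ is compatible with addition, so
$J'=\bigoplus_\alpha J'_\alpha$ is a graded submodule. Each weight space of $J'$
is the associated graded space of a finite filtration of the same weight space
of $J$. Hence $\ch(C/J')=\ch N$, and we may assume that $N$ is graded.

Let $D\in\QQ[t_1,\ldots,t_d]$ be a common denominator of the $\theta_\bq$ in
(\ref{eq:graded}). Choose $c\in\QQ^d$ at which the lowest homogeneous term of
the Taylor expansion of $D$ at $(1,\ldots,1)$ does not vanish. Substitute
\begin{equation}\label{eq:subst}
t_a=\exp(c_a\varepsilon),\qquad a=1,\ldots,d .
\end{equation}
Each $\theta_\bq$ becomes a Laurent series in $\varepsilon$ over $\Lambda_\QQ$,
with finitely many negative powers. By (\ref{eq:sigma}) each $\Omega_\bq$
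becomes a power series in $\varepsilon$, whose coefficients are finite rational
combinations of the products $\sigma_{q_1,k_1}\cdots\sigma_{q_d,k_d}$. The
coefficient of $\varepsilon^0$ in (\ref{eq:graded}) is $\ch N$ on the left, and
a finite sum of terms (\ref{eq:formal}) on the right.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:hilb}]
As above we may assume that $N$ is graded. In (\ref{eq:graded}) make the
substitution (\ref{eq:subst}), set $x_1=\cdots=x_n=z$, and set the other $x_i$
to zero. Then $\pw_k$ becomes $nz^k$, so the coefficients of $\theta_\bq$ become
polynomials in $n$ and $z$. The series $\Omega_\bq$ becomes $f_\bq(z)^n$, and
\[
f_\bq(z)=(1+\varepsilon w)\prod_{a=1}^d\frac{1-z^{q_a}}{1-z}
\]
with $w\in\QQ(z)[[\varepsilon]]$. The coefficients of $(1+\varepsilon w)^n$ are
polynomials in $n$ over $\QQ(z)$. Now take the coefficient of $\varepsilon^0$.
\end{pf}

It remains to pass to the symmetric groups. For a polynomial functor $N$, let
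$N^{\rm ml}_n$ be the weight space of weight $(1^n)$ in $N(\kk^n)$. We use the
following standard properties of this Schur functor; see \cite[Ch.~6]{Green}. It
is exact and takes tensor products to induction products. The space
$N^{\rm ml}_n$ is the space of natural maps $U^{\otimes n}\to N(U)$. The dual
Weyl modules, which have characters $\{\lambda\}$, form a basis of the
Grothendieck group in each degree, and are sent to the Specht modules. Hence, if
$N$ has finite length in each degree, the Brauer character of $N^{\rm ml}_n$
takes the value $\langle\ch N\mid\pw_\mu\rangle$ on a regular type $\mu$ of
size $n$.

\begin{stmt}{Lemma}\label{lem:lift}
For every finitely generated $\FI_d$-module $\cN$ over $\kk$ there is a finitely
generated $A$-module $N$ with $N^{\rm ml}\cong\cN$. For this module
$\br\cN=\pi(\ch N)$.
\end{stmt}

\begin{pf}
The multilinear part of $U\mapsto A(U)\otimes U^{\otimes m}$ is the free
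$\FI_d$-module on one generator of degree $m$. So there is a finite sum $C$ of
such $A$-modules with $\cN=C^{\rm ml}/\mathcal J$ for some submodule $\mathcal
J$. Each element of $\mathcal J_m$ defines a map of $A$-modules
$A(U)\otimes U^{\otimes m}\to C(U)$. Let $N$ be the cokernel of the sum of all
these maps. By exactness $N^{\rm ml}$ is the quotient of $C^{\rm ml}$ by the
submodule generated by the $\mathcal J_m$, which is $\mathcal J$. The last
assertion follows from the formula for Brauer characters just recalled.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:brauer}]
Extension of scalars does not change Brauer characters, so we may assume that
the field is infinite. Take $N$ as in Lemma \ref{lem:lift}.

i) By (\ref{eq:trunc}), for every $q>1$,
\begin{equation}\label{eq:invisible}
\pi\big(M^{(q)}_t\big)=\pi(M_t)=\exp\Big(\sum_{s\ge0}(t-1)^s\,T_s\Big).
\end{equation}
So $\pi(\sigma_{q,k})=\pi(\sigma_k)$ for $q>1$, and this series is $\exp(T_0)$
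times a polynomial in $T_1,\ldots,T_k$. The $\sigma_{1,k}$ are constants. Both
assertions now follow from Proposition \ref{prop:formal}.

ii) By the proof of Proposition \ref{prop:formal}, $\ch N$ is a finite rational
combination of series $\pw_\nu\Phi$, where $\Phi$ is the coefficient of a power
of $\varepsilon$ in some $\Omega_\bq$ after the substitution (\ref{eq:subst}).
Let $r$ be the number of indices $a$ with $q_a>1$. If $r=0$, then $\Phi$ is
constant and the term contributes in one degree only. Let $r\ge1$. By
(\ref{eq:invisible}), for regular $\mu$,
\[
\langle\Omega_\bq\mid\pw_\mu\rangle
=\prod_{i=1}^{\ell(\mu)}\ \sum_{a:\,q_a>1}\exp(c_a\mu_i\varepsilon)
=r^{\ell(\mu)}\exp\Big(\sum_{s\ge1}\kappa_s\,n_s(\mu)\,\varepsilon^s\Big),
\]
where the rational numbers $\kappa_s$ are defined by
$\sum_s\kappa_s\varepsilon^s=\log\big(\frac1r\sum_{a:\,q_a>1}\exp(c_a\varepsilon)\big)$.
So $\langle\Phi\mid\pw_\mu\rangle=r^{\ell(\mu)}Q(n_1(\mu),n_2(\mu),\ldots)$ for a
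polynomial $Q$. Multiplication by $\pw_k$ is adjoint to
$k\,\partial/\partial\pw_k$, and therefore
\[
\langle\pw_\nu\Phi\mid\pw_\mu\rangle
=z_\nu\prod_k\binom{m_k(\mu)}{m_k(\nu)}\cdot r^{\ell(\mu)-\ell(\nu)}\,
Q\big(n_1(\mu)-n_1(\nu),\,n_2(\mu)-n_2(\nu),\ldots\big).
\]
Both sides vanish unless $m_k(\nu)\le m_k(\mu)$ for all $k$. This has the form
(\ref{eq:brauer}).
\end{pf}

\begin{stmt}{Remark}
Let $d=1$. The series $M^{(q)}_t$ remain distinct at $t=1$, so the argument
before Lemma \ref{lem:series} shows that they are still independent over
$\Lambda_\QQ$ there. The $\theta_\bq$ then have no pole at $t=1$, and the $n_s$
do not appear in (\ref{eq:brauer}). We recover Harman's polynomiality theorem
\cite{Har}. In characteristic zero the proof of Lemma \ref{lem:box} allows only
$q_a\in\{1,\infty\}$, and the argument yields the form of the character found by
Sam and Snowden, with rational coefficients.
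\end{stmt}

\section{Conclusions}

We have shown that, for any number of rows and in any positive characteristic,
the formal character of a finitely generated equivariant module has a finite
expression. The only new series required are the truncations of $M$ at powers of
$p$ and their derivatives. The truncations other than $M^{(1)}_t=1$ differ from
$M$ only in power sums of degree divisible by $p$. This is why the Brauer
characters of $\FI_d$-modules keep the form which ordinary characters have in
characteristic zero.

The proof replaces the structure theory of the module category by a calculation
of coproducts. The characteristic enters at one point, the vanishing of binomial
coefficients in Lemma \ref{lem:box}. The grading by rows separates the group like
series belonging to different boxes, and the derivatives $\sigma_{q,k}$ arise
only when this grading is forgotten.

The problem posed in \cite{SShilb} also covers results which are not addressed
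here. These concern the Grothendieck group, the Fourier transform, Poincar\'e
series, categorified differential equations and bounded algebras with generators
of higher degree. Moreover, our argument uses noetherian induction. It gives no
bound, in terms of a presentation of the module, on the powers of $p$ or on the
degrees of the $\theta_\bq$ which occur.

\end{document}
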